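\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ii}{{\rm i}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Trace-free Einstein gravity as a constrained $BF$ theory\\ with a single graviton}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Montesinos and Gonzalez obtained trace-free Einstein gravity, with full diffeomorphism invariance and no unimodular condition, from two interacting constrained $BF$ theories. Their actions need nine reality conditions imposed by hand, and without them they carry a second graviton of negative energy. We give a real polynomial action whose equations of motion contain all ten reality conditions. Its metrics are exactly the Lorentzian solutions of the trace-free Einstein equations, on any oriented four-manifold, and it has only the two local degrees of freedom of general relativity. It admits matter couplings and a chiral version. Its solutions form three disjoint families, according to the sign of the cosmological constant, and we prove that this separation cannot be avoided. For any covariant local action with finitely many tensor fields, a continuous path from curved vacua to Minkowski space forces extra exact solutions. If the auxiliary fields can be chosen as smooth local functions of the Einstein metric near flat space, it also forces a ghost graviton or the failure of the linearized trace-free equations. In particular, no action for the metric alone, or for the tetrad and connection alone, that is smooth at flat space has exactly the solutions of Lorentzian trace-free Einstein gravity.
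\end{abstract}

\section{Introduction}

When only the trace-free part of Einstein's equations is kept, vacuum energy drops out and the cosmological constant $\Lambda$ returns as a constant of integration~\cite{Einstein,Ellis}. A covariant variational principle for these equations is hard to find. The action of Henneaux and Teitelboim~\cite{HT} and its Plebanski versions~\cite{Smolin,GN} add a unimodular condition: the volume form must be the differential of a 3-form. They therefore have no solution on a closed manifold, and no solution in which all fields are maximally symmetric.

Montesinos and Gonzalez removed this condition with a real $BF$-type action~\cite{MG23}, and then with two interacting constrained $BF$ theories in complex variables~\cite{MG25}. The latter work is our starting point. Its actions are not chiral, and they produce one of the ten Lorentzian reality conditions. The bigravity formulation~\cite{MG24} is real and includes matter, but it has a second dynamical metric. Feng and Chen~\cite{FC} impose the equations with multipliers, some of which stay undetermined. On the negative side, the trace-free Einstein \emph{tensor} is not a variational derivative with respect to the metric~\cite{BGS}. That theorem does not exclude an action with the same \emph{solutions}, and it does not cover auxiliary fields. The existence of an action for the tetrad, the connection and the matter fields alone was left open in~\cite{MG23}.

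Here we improve the construction of~\cite{MG25} and determine how far it can be improved. Our action has neither nondynamical fields nor a unimodular condition, yields all the reality conditions, and propagates a single graviton (theorem~\ref{thm:action} and section~\ref{sec:equiv}). It has two unusual features: the solutions with $\Lambda>0$, $\Lambda=0$ and $\Lambda<0$ are disconnected from one another, and there is a closed 3-form. Theorems~\ref{thm:exact} and~\ref{thm:ghost} show what goes wrong in any action that lacks the first feature. Theorem~\ref{thm:gauge} shows that a gauge symmetry like that of the 3-form is necessary. Corollary~\ref{cor} answers the question of~\cite{MG23} in the negative for Lorentzian signature and Lagrangians that are smooth at flat space.

Several ingredients of the action are known. The multiplier for the reality conditions is a block of the multiplier of the nonchiral Plebanski action~\cite{DPF,BHNR}. Freezing a scalar with a 3-form is the idea of~\cite{HT}, and it was applied to the Newton and Planck constants in~\cite{KPSZ,JSVY}. In those works the differential of the 3-form is equated to the volume form or to a Lagrangian. Our constraint is chosen so that this differential vanishes in vacuum. The resulting scale symmetry is that of $R^2$ gravity~\cite{KLT}, without its propagating scalar.

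Section~\ref{sec:forms} collects what we need about 2-forms and examines the action of~\cite{MG25}. Section~\ref{sec:action} introduces the new action and solves its equations. Section~\ref{sec:equiv} treats its tetrad form, its degrees of freedom and matter. Section~\ref{sec:nogo} proves the restrictions on general actions, and section~\ref{sec:concl} concludes.

\section{Two-form formalism of trace-free Einstein gravity}\label{sec:forms}

Spacetime $\mathcal M$ is a connected oriented four-manifold. A real tetrad $e^I$ defines the metric $g_e=\eta_{IJ}e^I\otimes e^J$, with $(\eta_{IJ})={\rm diag}(-1,1,1,1)$, and the 4-form $v_e=e^0\wedge e^1\wedge e^2\wedge e^3$. The indices $i,j,k=1,2,3$ are moved with $\delta_{ij}$, we take $\varepsilon_{123}=\varepsilon_{0123}=1$, and a bar is complex conjugation. The vacuum equations are
\begin{equation}\label{TFE}
R_{IJ}-\tfrac14R\,\eta_{IJ}=0 .
\end{equation}
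Their solutions are the Einstein metrics. The second Bianchi identity makes $\Lambda:=R/4$ constant.

The self-dual 2-forms of the tetrad are
\begin{equation}\label{Sigmae}
\Sigma_e^i=\ii\,e^0\wedge e^i-\tfrac12\varepsilon^i{}_{jk}\,e^j\wedge e^k .
\end{equation}
With $\iota_\alpha$ the contraction with $\partial_\alpha$, they satisfy
\begin{equation}\label{ids}
\Sigma_e^i\wedge\Sigma_e^j=-2\ii\,\delta^{ij}v_e,\qquad
\Sigma_e^i\wedge\bar\Sigma_e^j=0,\qquad
\varepsilon_{ijk}\,\iota_\alpha\Sigma_e^i\wedge\iota_\beta\Sigma_e^j\wedge\Sigma_e^k=6\ii\,(g_e)_{\alpha\beta}\,v_e ,
\end{equation}
the last being Urbantke's formula~\cite{Urbantke}.

We use the following standard facts~\cite{Pleb,CDJM}, in the conventions of~\cite{MG25}. The equation $D_A\Sigma_e^i:=d\Sigma_e^i+\varepsilon^i{}_{jk}A^j\wedge\Sigma_e^k=0$ has the unique solution
\begin{equation}\label{Aomega}
A^i=\ii\,\omega^{0i}-\tfrac12\varepsilon^i{}_{jk}\,\omega^{jk},
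\end{equation}
with $\omega^{IJ}$ the torsion-free spin connection. Its curvature $F^i=dA^i+\frac12\varepsilon^i{}_{jk}A^j\wedge A^k$ decomposes as
\begin{equation}\label{decomp}
F^i=X^i{}_j\Sigma_e^j+Z^i{}_j\bar\Sigma_e^j,\qquad X=X^T,\qquad \Tr X=\tfrac14R,\qquad Z=Z^\dagger .
\end{equation}
The last three relations express the algebraic symmetries of the Riemann tensor. The matrix $Z$ represents the trace-free Ricci tensor, so \eqref{TFE} is equivalent to $Z=0$.

For an arbitrary triple of complex 2-forms $\Sigma^i$ we define a real 4-form $v$ and a real symmetric tensor $g$ by
\begin{equation}\label{metric}
v=\re\Big(\frac{\ii}{6}\,\Sigma_i\wedge\Sigma^i\Big),\qquad
g_{\alpha\beta}\,v=\frac16\im\big(\varepsilon_{ijk}\,\iota_\alpha\Sigma^i\wedge\iota_\beta\Sigma^j\wedge\Sigma^k\big).
\end{equation}
We call $\Sigma$ \emph{admissible} if $v$ is positive and $g$ has signature $(-,+,+,+)$. This is the usual requirement of a nondegenerate Lorentzian metric. It is an open condition, so it imposes no equation on the 36 real components of $\Sigma$.

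The next lemma is the known classification of Plebanski sectors~\cite{DPF,BHNR}, in the form we need.

\begin{lemma}\label{lem:simple}
Suppose that $\Sigma^i\wedge\Sigma^j=-2\ii\,\delta^{ij}v$ and $\Sigma^i\wedge\bar\Sigma^j=0$, with $v$ real and nowhere zero. Then locally $\Sigma^i=\tau\Sigma_e^i$, with $e^I$ real and $\tau^4=1$. If $\Sigma$ is admissible, then $\tau=1$, $v=v_e$ and $g=g_e$.
\end{lemma}

\begin{proof}
Choose a real tetrad $f^I$ with $v_f=v$. The real linear map on 2-forms that sends $\Sigma_f^i$ to $\Sigma^i$ preserves the wedge product, so it lies in $O(3,3)$. The identity component of this group is the image of $SL(4,\mathbb R)$ acting on tetrads. The four components are represented by $\pm1$ and $\pm J$, where $J\Sigma_f^i=\ii\bar\Sigma_f^i$. Indeed, $-1$ reverses the orientation of both a positive and a negative 3-plane, and $\det J=-1$. Since $\bar\Sigma_f$ is \eqref{Sigmae} for the tetrad $(-f^0,f^i)$, the first claim follows. By \eqref{ids} and \eqref{metric}, $v=\tau^2v_e$ and $g=(\re\tau)\,g_e$, which gives the second.
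\end{proof}

{\it The action of~\cite{MG25}.} Let $\Psi$ be a complex symmetric $3\times3$ matrix and set
\begin{equation}\label{L}
L=\Sigma_i\wedge F^i-\tfrac12\Psi_{ij}\Sigma^i\wedge\Sigma^j .
\end{equation}
The first action of~\cite{MG25} is $2\int\re L$, plus a multiplier imposing $\im\Tr\Psi=0$. The second is equivalent to it. The nine conditions $\Sigma^i\wedge\bar\Sigma^j=0$ are added after the variation. Three observations show what has to be changed.

First, these conditions cannot be imposed with a multiplier. If one adds $-\chi_{ij}\Sigma^i\wedge\bar\Sigma^j$ with $\chi$ Hermitian, the equation for $\Sigma$ becomes $F^i=\Psi^i{}_j\Sigma^j+\chi^i{}_j\bar\Sigma^j$. By \eqref{decomp}, \emph{every} Lorentzian metric is then a solution, with $\Psi=X$ and $\chi=Z$.

Second, without these conditions the tetrad is complex, and eliminating the auxiliary fields leaves $\im\int(R-2\Tr\Psi)\,v_e$. For a transverse traceless perturbation $h_1+\ii h_2$ of flat space this is $2Q(h_1,h_2)$, where $Q$ is the bilinear form of the quadratic Einstein--Hilbert action. Hence $h_1+h_2$ and $h_1-h_2$ are two gravitons with energies of opposite sign.

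Third, the reality conditions allow $\tau=\pm\ii$ in lemma~\ref{lem:simple}, besides the values $\tau=\pm1$ considered in~\cite{MG25}. For $\tau=\pm\ii$ the trace $\Tr\Psi=R/4\tau$ is real only if $R=0$. Thus a separate Ricci-flat branch is already present there.

\section{The action}\label{sec:action}

The fields are an $SO(3,\mathbb C)$ connection $A^i$, an admissible $\Sigma^i$, a complex symmetric matrix $\Psi$, a Hermitian matrix $\chi$, a real scalar $\phi>0$, a real 3-form $C$ and a real 4-form $\rho$. The $SO(3,\mathbb C)$ bundle is part of the data. We abbreviate
\begin{equation}
\lambda:=\re\Tr\Psi,\qquad p(\lambda,\phi):=\lambda\,(\lambda^2-\phi^2),
\end{equation}
and write $p_\lambda$, $p_\phi$ for the partial derivatives of $p$. With $L$ given by \eqref{L}, the action is
\begin{equation}\label{action}
S[A,\Sigma,\Psi,\chi,\phi,C,\rho]=\int\Big[\phi\,\big(\re(\ii L)+dC\big)-\chi_{ij}\Sigma^i\wedge\bar\Sigma^j-\rho\,p(\lambda,\phi)\Big].
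\end{equation}
It is real, polynomial and diffeomorphism invariant, and all its fields are varied.

\begin{theorem}\label{thm:action}
The equations of motion of \eqref{action} imply all ten reality conditions. Up to $SO(3,\mathbb C)$ gauge equivalence, the solutions correspond one to one to the triples $(g,\phi,C)$ in which $g$ is a Lorentzian solution of \eqref{TFE}, $C$ is a closed 3-form, and $\phi$ is a positive constant, equal to $|R|/4$ when $R\neq0$.
\end{theorem}

\begin{proof}
Varying \eqref{action} gives
\begin{align}
\delta C&:\quad d\phi=0,\label{eC}\\
\delta\rho&:\quad \lambda(\lambda^2-\phi^2)=0,\label{erho}\\
\delta\chi_{ij}&:\quad \Sigma^i\wedge\bar\Sigma^j=0,\label{echi}\\
\delta\Psi_{ij}&:\quad \phi\,\Sigma^i\wedge\Sigma^j=2\ii\,p_\lambda\,\rho\,\delta^{ij},\label{ePsi}\\
\delta A^i&:\quad D_A(\phi\Sigma^i)=0,\label{eA}\\
\delta\Sigma^i&:\quad F^i=\Psi^i{}_j\Sigma^j-2\ii\,\phi^{-1}\chi^i{}_j\bar\Sigma^j,\label{eSigma}\\
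\delta\phi&:\quad \re(\ii L)+dC=p_\phi\,\rho .\label{ephi}
\end{align}
Equation \eqref{echi} consists of nine of the reality conditions. Since $\rho$ is real, the trace of \eqref{ePsi} gives the tenth, $\re(\Sigma_i\wedge\Sigma^i)=0$. Lemma~\ref{lem:simple} now yields
\begin{equation}\label{solSigma}
\Sigma^i=\Sigma^i_e,\qquad g=g_e,\qquad p_\lambda\,\rho=-\phi\,v_e .
\end{equation}
By \eqref{erho}, $p_\lambda$ equals $-\phi^2$ or $2\phi^2$, so the last relation determines $\rho$.

Equations \eqref{eC} and \eqref{eA} give $D_A\Sigma^i_e=0$. Thus $A^i$ is \eqref{Aomega} and \eqref{decomp} holds. Comparison with \eqref{eSigma} gives
\begin{equation}
\Psi=X,\qquad Z=-2\ii\,\phi^{-1}\chi .
\end{equation}
In the second relation the left side is Hermitian and the right side is anti-Hermitian. This is the purpose of the factor $\ii$ in \eqref{action}. Both sides must vanish, so $\chi=0$ and $g$ satisfies \eqref{TFE}. Moreover $\lambda=R/4$, and \eqref{erho} says that either $R=0$ or $\phi=|R|/4$.

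It remains to examine \eqref{ephi}, which is where a unimodular condition could arise. From $F^i=\Psi^i{}_j\Sigma^j_e$ and \eqref{ids},
\begin{equation}
\re(\ii L)=\re\Big(\frac{\ii}{2}\Psi_{ij}\Sigma_e^i\wedge\Sigma_e^j\Big)=\lambda\,v_e .
\end{equation}
Since $p$ is homogeneous, $\lambda p_\lambda+\phi p_\phi=3p=0$. Together with \eqref{solSigma} this gives
\begin{equation}\label{euler}
p_\phi\,\rho=-\frac{\lambda}{\phi}\,p_\lambda\,\rho=\lambda\,v_e .
\end{equation}
The volume form cancels from \eqref{ephi}, which becomes $dC=0$.

Conversely, let $(g,\phi,C)$ be as in the statement. Two positively oriented orthonormal tetrads of $g$ differ by an element of $SO(3,1)$, which acts on \eqref{Sigmae} through $SO(3,\mathbb C)$. Hence $g$ defines the bundle, $\Sigma=\Sigma_e$ and the connection \eqref{Aomega} globally, and uniquely up to gauge equivalence. Put $\Psi=X$, $\chi=0$ and $\rho=-\phi\,v_e/p_\lambda$. The computations above show that \eqref{eC}--\eqref{ephi} hold and that no other choice is possible.
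\end{proof}

{\it Absence of a unimodular condition.} Every Einstein metric is a solution with $C=0$, also when $\mathcal M$ is closed. That solution has all the symmetries of the oriented metric.

{\it The cosmological constant.} The action contains no parameter. On solutions $\Lambda=s\phi$, with $s\in\{-1,0,1\}$ and $\phi$ a constant of integration, so every real $\Lambda$ occurs. Each Einstein metric belongs to exactly one of the three families labelled by $s$.

{\it Chiral version.} The same cancellation works with one copy of \eqref{L} and no conjugate fields:
\begin{equation}\label{chiral}
S_{\rm chiral}=\int\big[\phi\,(L+dC)-\rho\,p(\Tr\Psi,\phi)\big],\qquad \phi\neq0,\quad \Sigma_i\wedge\Sigma^i\neq0 .
\end{equation}
Here $\lambda$ stands for $\Tr\Psi$. The equations are $d\phi=0$, $p=0$, $L+dC=p_\phi\rho$, and
\begin{equation}\label{chiraleq}
\phi\,\Sigma^i\wedge\Sigma^j=-2p_\lambda\rho\,\delta^{ij},\qquad D_A\Sigma^i=0,\qquad F^i=\Psi^i{}_j\Sigma^j .
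\end{equation}
Equations \eqref{chiraleq} are Plebanski's equations for an Einstein metric, with $\Tr\Psi$ proportional to $R$~\cite{Pleb,CDJM}. The constraint $p=0$ leaves $R$ arbitrary because $\phi$ is. Also $L=-\lambda p_\lambda\rho/\phi$, so $dC=3p\rho/\phi=0$. With real fields and gauge group $SO(3)$, \eqref{chiral} gives all oriented Riemannian Einstein four-manifolds, closed ones included. With complex fields it is holomorphic, and Lorentzian metrics are selected by the usual reality conditions. If Ricci-flat metrics are not needed, one can take $p=\Tr\Psi-\phi$, and the action shortens to $\int\Tr\Psi\,(L+dC)$.

\section{Equivalent action}\label{sec:equiv}

In \eqref{action}, the matrix $\chi$, the trace-free part of $\Psi$ and $\im\Tr\Psi$ are multipliers for twenty real algebraic constraints. These say that the $6\times6$ matrix of wedge products of $\re\Sigma^i$ and $\im\Sigma^i$ is proportional to a fixed nondegenerate matrix. They are independent, because the map from bases to Gram matrices is a submersion. By the Lagrange multiplier rule we may solve them in the action, which by lemma~\ref{lem:simple} means setting $\Sigma=\Sigma_e$. Any $A^i$ can be written as \eqref{Aomega} for a unique real Lorentz connection $\omega^{IJ}$, with curvature $\mathcal R^{IJ}$. We obtain the equivalent action
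\begin{equation}\label{tetrad}
S[e,\omega,\lambda,\phi,C,\rho]=\int\Big[\phi\Big(\frac14\varepsilon_{IJKL}\,e^I\wedge e^J\wedge\mathcal R^{KL}-\lambda\,v_e+dC\Big)-\rho\,p(\lambda,\phi)\Big].
\end{equation}

{\it Degrees of freedom.} The roots $\lambda=s\phi$ of $p$ are simple, so the pair $(\lambda,\rho)$ can be eliminated in the same way. In terms of $\hat e^I=\sqrt\phi\,e^I$ the result is
\begin{equation}\label{split}
S=\int\Big(\frac14\varepsilon_{IJKL}\,\hat e^I\wedge\hat e^J\wedge\mathcal R^{KL}-s\,v_{\hat e}\Big)+\int\phi\,dC .
\end{equation}
The first term is the Palatini action, with the standard sign for all three values of $s$. It has two local degrees of freedom and no ghost. The second is an Abelian $BF$ theory with no local degrees of freedom, whose variables on a closed spatial slice are the conjugate pair $\phi$ and $\int C$. The second gravitational theory of~\cite{MG25,MG24} has thus been replaced by a topological one, which supplies the overall scale of $g$.

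{\it Matter fields.} Let $\ell_{\rm m}$ be a covariant scalar Lagrangian for tensor matter fields coupled to the metric \eqref{metric}, with energy-momentum tensor $T_{IJ}$ and trace $T$. Add $\kappa\int\phi\,\ell_{\rm m}\,v$ to \eqref{action}, where $\kappa=8\pi G$. The passage to \eqref{tetrad} is unchanged, and so are the equations $d\phi=0$, $\lambda=s\phi$ and \eqref{euler}. The constant $\phi$ factors out of the equations for $\omega$, $e$ and the matter. These give vanishing torsion, the usual matter equations, and
\begin{equation}
R_{IJ}-\tfrac14R\,\eta_{IJ}=\kappa\big(T_{IJ}-\tfrac14T\eta_{IJ}\big),\qquad R+\kappa T=4s\phi .
\end{equation}
The equation for $\phi$ is $(\frac12R-\lambda+\kappa\ell_{\rm m})v_e+dC=\lambda v_e$, that is,
\begin{equation}\label{dCmatter}
dC=\kappa\big(\tfrac12T-\ell_{\rm m}\big)\,v_e .
\end{equation}
Every 4-form on a connected noncompact four-manifold is exact. On such a manifold, and so on any globally hyperbolic spacetime, we therefore get exactly the solutions of the trace-free equations and the matter equations, with the same $\kappa$ for every $\Lambda$. With matter, however, $C$ need not be closed, and on a closed manifold \eqref{dCmatter} is one integral condition. A constant term in $\ell_{\rm m}$ contributes to it.

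\section{Restrictions on any action}\label{sec:nogo}

We now ask whether some other action could join the three families, or do without the 3-form. Consider a Lorentzian tetrad and finitely many tensor fields. Their frame components $u$ take values in a real representation $V$ of $\mathcal G=SO^+(3,1)$. An independent connection is included through its difference from the torsion-free one. In this section an \emph{action} is
\begin{equation}\label{class}
S[e,u]=\int\ell\,(R_{IJKL},\nabla_MR_{IJKL},\dots;\,u,\nabla_Mu,\dots)\,v_e ,
\end{equation}
where $\nabla$ is the Levi-Civita derivative and $\ell$ is a smooth $\mathcal G$-invariant function of finitely many arguments on a $\mathcal G$-invariant open set. Every diffeomorphism-covariant local Lagrangian for a metric and tensor fields has this form~\cite{IW}, and \eqref{tetrad} is an example. We do not restrict the order of $\ell$ or assume that its equations are regular.

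For $\delta e^I=\epsilon^I{}_Je^J$, integration by parts gives
\begin{equation}\label{variation}
\delta(\ell\,v_e)=\big(E_{IJ}\,\epsilon^{IJ}+E\cdot\delta u\big)\,v_e+d\theta .
\end{equation}
Here $E_{IJ}$ and $E\in V^*$ are smooth equivariant functions of arguments of the same kind, and $\theta$ is a covariant 3-form.

Let $(\Lambda,u)$ denote the space of constant curvature with $R=4\Lambda$, equipped with a constant $\mathcal G$-invariant $u$. We call it a \emph{vacuum} if it solves the field equations. Let $\ell_0(\Lambda,u)$ be the value of $\ell$ on it, and put
\begin{equation}
a:=\partial\ell_0/\partial\Lambda .
\end{equation}
For the Einstein--Hilbert action $a=2/\kappa$. A Minkowski vacuum $(0,u_0)$ is \emph{reachable} if it is the end point of a continuous path of vacua whose other points have $\Lambda\neq0$. Part (a) of the next lemma is a scaling argument of the kind used by Weinberg~\cite{Weinberg}.

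\begin{lemma}\label{lem:vac}
(a) The ratio $a/\Lambda$ is constant along any continuous path of vacua with $\Lambda\neq0$. Hence $a=0$ at a reachable Minkowski vacuum.

(b) At any Minkowski vacuum, the linearization of $E_{IJ}$ is $-\frac a2\,\delta(R_{IJ}-\frac12R\eta_{IJ})$ plus terms containing derivatives of $\delta R_{IJKL}$ or of $\delta u$.
\end{lemma}

\begin{proof}
Apply \eqref{variation} at $(\Lambda,u)$, with $\epsilon^{IJ}$ a constant multiple of $\eta^{IJ}$ and $\delta u$ constant and invariant. Then $\theta$ is a $\mathcal G$-invariant 3-form, so it vanishes. For $\epsilon^{IJ}=\eta^{IJ}$ we have $\delta v_e=4v_e$ and $\delta\Lambda=-2\Lambda$. Therefore
\begin{equation}\label{trace}
E^I{}_I=4\ell_0-2\Lambda\,\partial_\Lambda\ell_0,\qquad E\cdot\delta u=\partial_u\ell_0\cdot\delta u .
\end{equation}
A vacuum with $\Lambda\neq0$ is thus a critical point of the smooth function $\ell_0/\Lambda^2$. By Sard's theorem the critical values contain no interval, so this function has a constant value $b$ along the path. Then \eqref{trace} gives $a=2b\Lambda$, which proves (a).

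For (b), first take $e^I=dx^I$ and any constant $u$. A variation of the fields changes the curvature and the covariant derivatives of $u$ by total derivatives with constant coefficients. Hence $E_{IJ}=\ell\,\eta_{IJ}$ and $E=\partial\ell/\partial u$ on these configurations. Since $E=0$ at $u_0$, the linearization of $E_{IJ}$ has no term in the undifferentiated $\delta u$.

Next fix $u=u_0$. Then \eqref{class} is a covariant action for the metric alone, so $E_{IJ}$ is symmetric and identically divergence free. By equivariance, its term linear in the undifferentiated curvature is $\alpha R_{IJ}+\alpha'R\eta_{IJ}$. In the linearized divergence, terms with different numbers of derivatives vanish separately, so $\alpha'=-\alpha/2$. On $(\Lambda,u_0)$ this gives $E^I{}_I=-4\alpha\Lambda+O(\Lambda^2)$, while \eqref{trace} gives $2a\Lambda+O(\Lambda^2)$. Thus $\alpha=-a/2$.
\end{proof}

For \eqref{tetrad} we have $a=2\phi$, which is $2|\Lambda|$ on the curved vacua. Part (a) shows that a factor proportional to $\Lambda$ in front of the curvature term is forced.

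\medskip
{\it Extra exact solutions.} The next proof uses the fact that boosts shrink the curvature of a plane wave to zero. The same fact underlies the absence of higher-curvature corrections to such waves~\cite{Deser,HS}.

\begin{theorem}\label{thm:exact}
If an action \eqref{class} has a reachable Minkowski vacuum $(0,u_0)$, then it has an exact solution in which either
\begin{enumerate}
\item[(i)] the metric violates \eqref{TFE}, or
\item[(ii)] the metric is flat and $u$ is constant but not Lorentz invariant.
\end{enumerate}
If $V$ contains no symmetric trace-free representation of rank two or more, then (i) occurs with $u=u_0$.
\end{theorem}

\begin{proof}
Consider the conformally flat plane waves
\begin{equation}\label{wave}
g_c=-2\,dx^+dx^--c\,(x^2+y^2)\,(dx^+)^2+dx^2+dy^2 ,
\end{equation}
with the null coframe $k=dx^+$, $dx^-+\frac c2(x^2+y^2)\,dx^+$, $dx$, $dy$. Let $K\subset\mathcal G$ be the stabilizer of $k$. In this frame the connection takes values in the null rotations fixing $k$. The curvature components are constant, $K$-invariant and linear in $c$, and $R_{IJ}=2c\,k_Ik_J$. Take $u$ constant and $K$-invariant. Then all covariant derivatives of the curvature and of $u$ vanish, and $E_{IJ}$ and $E$ are constant and $K$-invariant.

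In the irreducible representation $(j,j')$ the null rotations fix only the highest-weight line, which has helicity $j-j'$. Hence $K$-invariant vectors occur only in the symmetric trace-free tensors of some rank $w$, where they are the multiples of $k^{\otimes w}$. The $K$-invariant part of $V$ is therefore $\bigoplus_{w\geq0}V_w$, where $V_0$ is the $\mathcal G$-invariant part and the boost $k\mapsto tk$ acts on $V_w$ by $t^w$. The same holds for $V^*$, with the same dimensions. Likewise $E_{IJ}$ is a combination of $\eta_{IJ}$ and $k_Ik_J$.

Set $u=u_0+\sum_{w\geq1}u_w$ with $u_w\in V_w$, and sort the unknowns by boost weight:
\begin{equation}
z_2=(c,u_2),\qquad z_w=u_w\quad(w\geq1,\ w\neq2).
\end{equation}
Let $\mathcal E_w(z)$ be the part of $(E_{IJ},E)$ of weight $w$. For $w\geq1$ it has as many components as $z_w$, the coefficient of $k_Ik_J$ being the equation that corresponds to $c$. Boosts bring any $z$ arbitrarily close to $0$, so $\mathcal E_w$ is defined for all $z$. Equivariance gives
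\begin{equation}
\mathcal E_w(tz_1,t^2z_2,\dots)=t^w\,\mathcal E_w(z_1,z_2,\dots),\qquad t>0 .
\end{equation}
Letting $t\to0$ gives $\mathcal E_0(z)=\mathcal E_0(0)=0$. Differentiating $w$ times at $t=0$ gives
\begin{equation}\label{triangular}
\mathcal E_w(z)=M_wz_w+Q_w(z_1,\dots,z_{w-1}),
\end{equation}
where $M_w$ is a square matrix and $Q_w$ is a polynomial with $Q_w(0)=0$.

By lemma~\ref{lem:vac}, $E_{IJ}$ has no term linear in $c$ or $u_2$. Thus $M_2$ has a zero row. Let $w_*\geq2$ be the largest weight for which $M_w$ has a nonzero kernel. Put $z_w=0$ for $w<w_*$, choose $z_{w_*}\neq0$ in that kernel, and solve $\mathcal E_w=0$ successively for the finitely many $w>w_*$. This gives an exact solution with $z\neq0$. If $c\neq0$ we are in case (i), and if $c=0$ we are in case (ii). If $V_w=0$ for all $w\geq2$, then $w_*=2$ and $z_2=c$, so $c\neq0$ and $u=u_0$.
\end{proof}

\begin{corollary}\label{cor}
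(a) No action \eqref{class} has exactly one solution $u$ for each Einstein metric and none for other metrics, with $u$ depending continuously on $\Lambda$ on the spaces of constant curvature.

(b) No action \eqref{class} for the metric alone has the solutions of \eqref{TFE} as its solution set. No such action for a tetrad and a Lorentz connection has as its solution set the torsion-free solutions of \eqref{TFE}.

(c) Part (b) also holds for the trace-free equations coupled to scalar and differential-form matter fields, provided the matter has a constant Lorentz-invariant state that solves its equations on every metric, with $T_{IJ}\propto\eta_{IJ}$.
\end{corollary}

\begin{proof}
In (a), uniqueness and covariance make $u$ invariant under the connected isometry group. The spaces of constant curvature therefore form a continuous path of vacua through Minkowski space. Case (i) of theorem~\ref{thm:exact} is excluded by assumption, and case (ii) by uniqueness.

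In (b) and (c), the torsion-free spaces of constant curvature, with the matter in the given state, form such a path. The contorsion consists of two copies of $(\frac12,\frac12)$ and of $(\frac32,\frac12)\oplus(\frac12,\frac32)$. Neither it nor a differential form contains a symmetric trace-free tensor of rank two or more. So \eqref{wave} is a solution with $c\neq0$, zero torsion and $T_{IJ}\propto\eta_{IJ}$. It violates the trace-free equations.
\end{proof}

Both cases of theorem~\ref{thm:exact} occur: (i) for $\ell=R^2$, and (ii) for $\ell=u^{IJ}(R_{IJ}-\frac14R\eta_{IJ})$. The Lorentzian signature is essential. In Riemannian signature, take a scalar $u$ and $\ell=u\,|R_{IJ}-\frac14R\delta_{IJ}|^2+u^3/3$. The equation for $u$ is a sum of squares, and the solutions are exactly the Einstein metrics with $u=0$.

\medskip
{\it The second graviton.} In~\cite{MG25}, every Einstein metric is completed to a solution by local formulas that stay smooth as $\Lambda$ passes through zero. A condition such as $dC=v_e$ prevents this, since there is no nonzero Lorentz-invariant 3-form. We say that an action has a \emph{local lift} if there is a smooth equivariant function $\Phi$ of the curvature and finitely many of its derivatives, defined near zero, such that $u=\Phi[g]$ is a solution for every Einstein metric $g$ on which $\Phi$ is defined.

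\begin{theorem}\label{thm:ghost}
Suppose that an action \eqref{class} has a local lift. Then its equations, linearized about the Minkowski vacuum $u=\Phi(0)$, have either
\begin{enumerate}
\item[(i)] a solution that violates the linearization of \eqref{TFE}, or
\item[(ii)] two plane waves of helicity two with the same null momentum, one of positive and one of negative energy.
\end{enumerate}
\end{theorem}

\begin{proof}
The invertible local change of variables $u\mapsto u-\Phi[g]$ lets us assume $\Phi=0$. Then $(\Lambda,0)$ is a vacuum for all small $\Lambda$, so $a=0$ by lemma~\ref{lem:vac}.

Fix $q>0$ and consider perturbations $(\epsilon,\delta u)=\psi\,e^{\ii(qx^3-\nu t)}$, where the complex amplitude $\psi$ has weight two under rotations about the $x^3$ axis. By rotational invariance this sector decouples. Its tetrad part is one dimensional. It is spanned by the amplitude $\psi_0$ with $\epsilon_{IJ}=m_Im_J$ and $\delta u=0$, where $m=dx^1+\ii\,dx^2$. The quadratic action defines a Hermitian matrix $H(\nu)$ on this sector, polynomial in $\nu$, and the linearized equations are $H(\nu)\psi=0$. On $\ker H(q)$ define the Hermitian form
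\begin{equation}
N(\psi,\tilde\psi)=\psi^\dagger H'(q)\,\tilde\psi ,
\end{equation}
where $H'=dH/d\nu$. The mean energy density of the real wave with amplitude $\psi$ is a positive multiple of $N(\psi,\psi)$~\cite{Whitham}. A change of variables $H\mapsto U^\dagger HU$ preserves $N$, because the terms with $U'$ vanish on the kernel.

We claim that $\psi_0\in\ker H(q)$ and $N(\psi_0,\psi_0)=0$. Up to an infinitesimal diffeomorphism and Lorentz transformation, the real and imaginary parts of the wave $\psi_0$ are tangent to families of exact Ricci-flat plane waves. These are solutions with $u=0$, so $H(q)\psi_0=0$. Next, $\psi_0$ is invariant under boosts along $x^3$, so $\psi_0^\dagger H(\nu)\psi_0$ is a polynomial in $\nu^2-q^2$. By lemma~\ref{lem:vac}(b) with $a=0$, it has no term with two or fewer derivatives. It is therefore divisible by $(\nu^2-q^2)^2$, which proves the claim.

Suppose that $N(\psi_1,\psi_0)\neq0$ for some $\psi_1\in\ker H(q)$. On the span of $\psi_0$ and $\psi_1$ the determinant of $N$ is $-|N(\psi_1,\psi_0)|^2<0$. Thus $N$ takes both signs, which is (ii).

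Otherwise $H'(q)\psi_0$ is orthogonal to $\ker H(q)$. Since $H(q)$ is Hermitian, there is a $\psi_1$ with $H(q)\psi_1=-\ii H'(q)\psi_0$. Then
\begin{equation}
H(\ii\partial_t)\big[(t\psi_0+\psi_1)e^{-\ii qt}\big]=\big[tH(q)\psi_0+\ii H'(q)\psi_0+H(q)\psi_1\big]e^{-\ii qt}=0 .
\end{equation}
The metric part of this solution is $h_{IJ}=2(t+{\rm const})\,e^{\ii q(x^3-t)}m_Im_J$. It is transverse and traceless, so $\delta R_{IJ}=-\frac12\Box h_{IJ}$. This is trace free and nonzero, which is (i).
\end{proof}

The ghost found in section~\ref{sec:forms} is thus no accident of~\cite{MG25}. An action that yields the linearized trace-free equations without a ghost cannot have a local lift across $\Lambda=0$. For \eqref{action}, the local formula $\phi=|R|/4$ holds for all $\Lambda\neq0$ and leaves the field space $\phi>0$ exactly at $\Lambda=0$.

\medskip
{\it The gauge symmetry of the 3-form.} Finally we take a vacuum with any value of $\Lambda$. Let $\mathcal H$ be the linearized Euler--Lagrange operator, acting on perturbations $\psi=(\epsilon,\delta u)$. It is formally self-adjoint for the pairing $\langle\ ,\ \rangle$ given by the integral of \eqref{variation}. Let $r(\psi)$ be the linearized scalar curvature.

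We say that $\Lambda$ is \emph{an integration constant of the linearized theory} if two conditions hold. First, $\mathcal H\xi=0$ and $r(\xi)=1$ for some $\xi$. Second, $d\,r(\psi)=P(\mathcal H\psi)$ for all $\psi$, for some linear differential operator $P$. The second condition says that the constancy of $R$ follows by differentiating the field equations, as in the argument with the Bianchi identity. Define the adjoint $P^*$ on 3-forms $\gamma$ by $\langle P^*\gamma,\mathcal E\rangle=\int P(\mathcal E)\wedge\gamma$. The next result is an instance of the link between conservation laws of low degree and reducible gauge symmetries~\cite{BBH}, and we prove it directly.

\begin{theorem}\label{thm:gauge}
If $\Lambda$ is an integration constant of the linearized theory, then $P^*d\beta$ solves the linearized equations for every 2-form $\beta$. This gauge symmetry is not a combination of diffeomorphisms and local Lorentz transformations.
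\end{theorem}

\begin{proof}
For compactly supported $\psi$ we have $\langle\psi,\mathcal HP^*d\beta\rangle=\int dr(\psi)\wedge d\beta=0$, which proves the first claim.

For the second, work in a coordinate cylinder $\mathcal U=(-1,1)\times B$, with $B$ a 3-ball and $t$ the first coordinate. Let $\gamma$ be the pull-back of a 3-form on $B$ with integral one, supported in a smaller closed ball $B'$. It is closed, so $\gamma=d\beta$ on $\mathcal U$. Suppose that $P^*\gamma$ is the variation $\delta_{\zeta,\sigma}$ generated by a vector field $\zeta$ and a Lorentz parameter $\sigma$.

Outside the tube $\mathcal T=(-1,1)\times B'$ we have $P^*\gamma=0$, so $\zeta$ is a Killing field on the connected set $\mathcal U\setminus\mathcal T$. Since $\mathcal U$ is simply connected and has constant curvature, it carries the maximal number of Killing fields, and this one extends to $\mathcal U$. A Killing field, with its compensating Lorentz transformation, leaves the vacuum unchanged. After subtracting it, $\zeta$ and therefore $\sigma$ vanish outside $\mathcal T$.

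Let $f(t)$ be smooth, equal to $0$ for $t\leq-\frac12$ and to $1$ for $t\geq\frac12$. Then $\mathcal H(f\xi)$ is supported in $|t|\leq\frac12$, which meets $\mathcal T$ in a compact set. We can cut off $\zeta$ and $\sigma$ near $t=\pm1$ without changing their pairing with $\mathcal H(f\xi)$. Self-adjointness and $\mathcal H\delta_{\zeta,\sigma}=0$ then show that this pairing vanishes. On the other hand,
\begin{equation}
\langle P^*\gamma,\mathcal H(f\xi)\rangle=\int_{\mathcal U}dr(f\xi)\wedge\gamma=1,
\end{equation}
because $r(f\xi)$ is $0$ near $t=-1$ and $1$ near $t=1$. This is a contradiction.
\end{proof}

On the curved vacua of \eqref{tetrad}, the symmetry required by theorem~\ref{thm:gauge} is $C\mapsto C+d\beta$.

\section{Conclusions}\label{sec:concl}

The action \eqref{action} gives exactly the Lorentzian metrics of trace-free Einstein gravity. Like those of~\cite{MG25}, it is fully diffeomorphism invariant and has no nondynamical field and no unimodular condition. Unlike them, it produces all ten reality conditions, has one graviton and no ghost, and has a chiral counterpart. Matter can be added with a fixed gravitational coupling, at the cost of \eqref{dCmatter}, which restricts the solutions only on closed manifolds.

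For covariant local actions built from finitely many tensor fields, the remaining limitations cannot be removed. Among actions that yield the linearized trace-free equations, consider three properties: the auxiliary fields can be chosen as local functions of the metric, $\Lambda$ passes smoothly through zero, and there is no ghost. The action of~\cite{HT} gives up the first, \eqref{action} gives up the second, and those of~\cite{MG25} give up the third. By theorem~\ref{thm:ghost} one of them must be given up. Corollary~\ref{cor} excludes the most economical option, an action for the metric or for the tetrad and connection alone. For covariant actions it extends the result of~\cite{BGS} from the tensor to the set of solutions.

Our results are classical, and the theorems of section~\ref{sec:nogo} do not cover nonlocal actions, infinitely many fields, or Lagrangians that are singular at the vacuum considered. For quantization, \eqref{split} suggests combining a spin foam model of general relativity with the topological pair $(\phi,C)$. In that form $\phi$ enters the gravitational dynamics only through matter, and it would be interesting to compare the resulting theory with quantum unimodular gravity~\cite{Smolin}.

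\begin{thebibliography}{99}
\bibitem{Einstein} Einstein A 1919 {\it Sitzungsber. Preuss. Akad. Wiss. Berlin (Math. Phys.)} 349
\bibitem{Ellis} Ellis G F R, van Elst H, Murugan J and Uzan J-P 2011 {\it Class. Quantum Grav.} {\bf 28} 225007
\bibitem{HT} Henneaux M and Teitelboim C 1989 {\it Phys. Lett.} B {\bf 222} 195
\bibitem{Smolin} Smolin L 2010 Unimodular loop quantum gravity and the problems of time, arXiv:1008.1759
\bibitem{GN} Gielen S and Nash E 2023 Unimodular Pleba\'nski gravity, arXiv:2309.06333
\bibitem{MG23} Montesinos M and Gonzalez D 2023 {\it Phys. Rev.} D {\bf 108} 124013, arXiv:2312.03062
\bibitem{MG25} Montesinos M and Gonzalez D 2025 Trace-free Einstein gravity as two interacting constrained $BF$ theories, arXiv:2501.11948
\bibitem{MG24} Montesinos M and Gonzalez D 2024 {\it Phys. Rev.} D {\bf 110} 064057, arXiv:2501.11939
\bibitem{FC} Feng J C and Chen P 2024 Cosmological constant as an integration constant, arXiv:2406.00932
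\bibitem{BGS} von Blanckenburg A L, Giulini D and Schwartz P K 2025 The trace-free Einstein tensor is not variational for the metric as field variable, arXiv:2509.02490
\bibitem{DPF} De Pietri R and Freidel L 1999 {\it Class. Quantum Grav.} {\bf 16} 2187
\bibitem{BHNR} Buffenoir E, Henneaux M, Noui K and Roche Ph 2004 Hamiltonian analysis of Plebanski theory, arXiv:gr-qc/0404041
\bibitem{KPSZ} Kaloper N, Padilla A, Stefanyszyn D and Zahariade G 2016 {\it Phys. Rev. Lett.} {\bf 116} 051302
\bibitem{JSVY} Jirou\v{s}ek P, Shimada K, Vikman A and Yamaguchi M 2020 Losing the trace to find dynamical Newton or Planck constants, arXiv:2011.07055
\bibitem{KLT} Kounnas C, L\"ust D and Toumbas N 2015 {\it Fortschr. Phys.} {\bf 63} 12
\bibitem{Urbantke} Urbantke H 1984 {\it J. Math. Phys.} {\bf 25} 2321
\bibitem{Pleb} Pleba\'nski J F 1977 {\it J. Math. Phys.} {\bf 18} 2511
\bibitem{CDJM} Capovilla R, Dell J, Jacobson T and Mason L 1991 {\it Class. Quantum Grav.} {\bf 8} 41
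\bibitem{IW} Iyer V and Wald R M 1994 {\it Phys. Rev.} D {\bf 50} 846
\bibitem{Weinberg} Weinberg S 1989 {\it Rev. Mod. Phys.} {\bf 61} 1
\bibitem{Deser} Deser S 1975 {\it J. Phys. A: Math. Gen.} {\bf 8} 1972
\bibitem{HS} Horowitz G T and Steif A R 1990 {\it Phys. Rev. Lett.} {\bf 64} 260
\bibitem{Whitham} Whitham G B 1974 {\it Linear and Nonlinear Waves} (New York: Wiley) ch 11
\bibitem{BBH} Barnich G, Brandt F and Henneaux M 2000 {\it Phys. Rep.} {\bf 338} 439
\end{thebibliography}

\end{document}
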